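\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\su}{\subset}
\newcommand{\se}{\setminus}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp theorems on translating measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laczkovich proved that if $A,B\su\R$ are measurable and $B$ contains a
translate of every null subset of $A$, then $B$ contains a translate of
almost all of $A$. We find all Hausdorff measures that can replace Lebesgue
measure in the hypothesis. The critical gauge is
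$\log\log\log(1/t)/\log(1/t)$. In the conclusion, no Hausdorff measure with
fewer null sets can be used, even if $A$ is compact and $B$ is open. We also
characterize the compact sets $B$ such that every compact $A$ has a closed
null subset $N$ with $N+B=A+B$. The four problems posed by Laczkovich are
answered in the negative, in ZFC.
\end{abstract}

\section{Introduction and main results}
We write $|A|$ for the Lebesgue measure of $A\su\R$, $A^*$ for the set of its
density points, and $\overline d(A,x)$ for its upper density at $x$. The word
{\it null} refers to Lebesgue measure. As in \cite{L}, the phrase {\it $A$ can
be translated into $B$} means that $A+x\su B$ for some $x\in\R$.

Our starting point is the following pair of results of Laczkovich
\cite[Theorems 1.1 and 1.5]{L}.
\begin{enumerate}[(A)]
\item {\it Let $A,B$ be measurable. If each null subset of $A$ can be
translated into $B$, then so can $A\se N$ for some null set $N$.}
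\item {\it Let $A,B$ be compact, with $\overline d(B,b)>0$ for all $b\in B$.
Then $N+B=A+B$ for some closed null set $N\su A$.}
\end{enumerate}
How small can the test sets in (A) be? How small can the exceptional set be?
What is the right condition on $B$ in (B)? We answer these three questions.

A {\it gauge} is a nondecreasing function $h\colon(0,\infty)\to(0,\infty)$
with $h(0+)=0$, and $\HH^h$ is the corresponding Hausdorff measure. We put
$\de_j=2^{-2^j}$, and call $h$ {\it admissible} if
\begin{equation}\label{adm}
\sum_{j=1}^\infty\exp\left(-C\,2^j h(\de_j)\right)=\infty
\qquad\text{for every } C>0.
\end{equation}

\begin{theorem}\label{t1}
Let $h$ be a gauge.
\begin{enumerate}[{\rm (i)}]
\item Suppose that $h$ is admissible and $A,B\su\R$ are measurable. If each
$F_\sigma$ set $E\su A$ with $\HH^h(E)=0$ can be translated into $B$, then so
can $A\se N$ for some null set $N$.
\item Suppose that $h$ is not admissible. Then there is a null $G_\de$ set $B$
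such that, for every set $E$ of $\sigma$-finite $\HH^h$ measure, the set
$\{x\colon E+x\su B\}$ is dense in $\R$.
\end{enumerate}
\end{theorem}

Thus the statement in (i) holds if and only if $h$ is admissible. For small
$t$ put
$$\varphi(t)=\frac{\log\log\log(1/t)}{\log(1/t)}.$$
Since $2^j\varphi(\de_j)\sim\log_2 j$, {\it the gauge $\varphi$ is not
admissible, but every gauge $h$ with $h(t)/\varphi(t)\to0$ as $t\to0$ is
admissible.} The case $h(t)=t$ gives (A). The case $h(t)=1/\log(1/t)$ shows
that it is enough to test sets of logarithmic measure zero, and so, in
particular, sets of Hausdorff dimension zero.

Part (i) comes from a result on sums. For measurable $A$ and $B$ let
$$A\oplus B=\{x\colon |A\cap(x-B)|>0\}.$$
This is a subset of $A+B$. If $A,B$ are bounded, then it is open, because
$x\mapsto|A\cap(x-B)|$ is continuous. Note also that
\begin{equation}\label{dens}
a\in A^*,\ \ \overline d(B,b)>0\quad\Longrightarrow\quad a+b\in A\oplus B .
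\end{equation}

\begin{theorem}\label{t2}
If $h$ is admissible and $A,B\su\R$ are measurable, then there is an
$F_\sigma$ set $E\su A$ such that $\HH^h(E)=0$ and $E+B\supset A\oplus B$.
\end{theorem}

To deduce Theorem \ref{t1}(i), apply this to $A$ and $D=-(\R\se B)$, and
choose $x$ with $E-x\su B$. Then $x\notin E+D$, hence $x\notin A\oplus D$.
So $N=A\cap(x-D)$ is null, and $(A\se N)-x\su B$.

For compact $A$ and $B$ we define
$$W(A,B)=\{a\in A\colon a+b\notin A\oplus B\text{ for some }b\in B\}.$$
The next two theorems together strengthen (B).

\begin{theorem}\label{t3}
If $h$ is admissible and $A,B\su\R$ are compact, then there is a closed set
$N\su A$ such that $N+B=A+B$ and $\HH^h(N\se W(A,B))=0$.
\end{theorem}

\begin{theorem}\label{t4}
For a compact set $B\su\R$ the following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item Every compact set $A$ has a closed null subset $N$ with $N+B=A+B$.
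\item $W(A,B)$ is null for every compact set $A$.
\item $|Z+B|=|Z+B^*|$ for every compact set $Z$.
\end{enumerate}
These conditions hold if every open set meeting $B$ meets it in positive
measure, and $\overline d(B,b)>0$ for all but countably many $b\in B$.
\end{theorem}

We turn to the exceptional set in (A). Laczkovich asked whether it is
consistent that this set can always be chosen countable, and whether it can be
so chosen when $A,B$ are Borel \cite[Problems 1.6 and 1.7]{L}. Both answers are
negative, in a strong sense.

\begin{theorem}\label{t5}
Let $g$ be a gauge with $g(t)/t\to\infty$ as $t\to0$. There are a compact set
$A$ and an open set $B$ such that each null subset of $A$ can be translated
into $B$, but
$$\HH^g(\{a\in A\colon a+x\notin B\})=\infty\qquad\text{for every }x\in\R .$$
\end{theorem}

For all other gauges $g$, every null set has $\HH^g$ measure zero. So the
conclusion of (A) cannot be improved by any Hausdorff measure.

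The other two problems \cite[Problems 1.8 and 1.9]{L} ask for a null, not
necessarily closed, set $N\su A$ with $N+B=A+B$. The first asks whether it is
consistent that such a set exists whenever $A,B$ are measurable and $B$ is
uncountable. The second asks whether it exists whenever $A,B$ are perfect.
Again, both answers are negative.

\begin{theorem}\label{t6}
There are nonempty compact perfect sets $A,B\su\R$ with $|A|>0$ such that
$N+B\ne A+B$ for every proper subset $N$ of $A$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} are proved in Section 2, Theorems \ref{t3} and
\ref{t4} in Section 3, and Theorems \ref{t5} and \ref{t6} in Section 4. First
we comment on the statements and on earlier work.

{\it Remarks on Theorems \ref{t1} and \ref{t2}.} Apart from \cite{L}, the
closest result we know is due to Keleti and M\'ath\'e \cite[Lemma 1.6]{KM}:
if $|B|>0$, then $E+B$ has an interior point for some compact set $E$ of upper
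Minkowski dimension zero. Theorem \ref{t2} places $E$ inside a prescribed
measurable set, covers all of $A\oplus B$, and gives the optimal Hausdorff
gauge. It makes no assertion about Minkowski dimension.

Like \cite{KM}, we use random covering by translates, a method that goes back
to the work of Lorentz \cite{Lo} and Erd\H os \cite{E} on additive complements.
The usual argument needs about $\log(1/\de)$ translates at scale $\de$. We gain
the triple logarithm by working with two suitably chosen scales at once. Part
(ii) of Theorem \ref{t1} uses the universal sets of Alon, Bukh and Sudakov
\cite{ABS}. The translation is built scale by scale, in the spirit of Elekes
and Stepr\=ans \cite{ES}.

Admissibility is also necessary in Theorems \ref{t2} and \ref{t3}. Indeed, let
$B$ be as in Theorem \ref{t1}(ii), and let $K\su-(\R\se B)$ be the support of a
compact set of positive measure. Then $E+K$ has empty interior whenever
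$\HH^h(E)=0$, while $[0,1]\oplus K$ is a nonempty open set and
$W([0,1],K)\su\{0,1\}$.

By \eqref{dens}, if $A,B$ are measurable and $\overline d(B,b)>0$ for all
$b\in B$, then the set $N=E\cup(A\se A^*)$ satisfies $N+B=A+B$. Hence the
assumption that $B$ is $F_\sigma$ in \cite[Theorem 1.4]{L} can be relaxed to
measurability.

\begin{problem}
Which packing measures can replace $\HH^h$ in Theorem \ref{t1}{\rm (i)}?
\end{problem}

{\it Remarks on Theorems \ref{t3} and \ref{t4}.} The set $W(A,B)$ cannot be
left out of Theorem \ref{t3}, even under the hypothesis of (B). To see this we
adapt the example in \cite[Section 3]{L}. Let $A$ be any infinite compact null
set, and let $(a_k)$ be dense in $A$. Avoiding a null set at each step, choose
$b_k\to0$ such that $a_k+b_k-A$ contains neither $0$ nor any $b_l$ with
$l\ne k$. The complement of $\bigcup_k((a_k+b_k-A)\se\{b_k\})$ has full measure
and contains the compact set $\{0,b_1,b_2,\ldots\}$. By \cite[Lemma 2.2]{L},
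there is a compact set $B$ between these two sets that has positive upper
density at each of its points. Each $a_k+b_k$ has only one representation in
$A+B$. So $A$ is the only closed set $N\su A$ with $N+B=A+B$.

The conditions of Theorem \ref{t4} can fail when $B$ is the closure of an open
set. Let $C$ be the Cantor ternary set. In its $n$th bounded gap place a
concentric closed interval $I_n$, at most half as long as the gap, with
$|C+I_n|<2^{-n}$. Put $B=C\cup\bigcup_n I_n$. Then $B^*\su\bigcup_nI_n$, so
$|C+B^*|<1$, whereas $C+B\supset[0,2]$.

{\it Remarks on Theorems \ref{t5} and \ref{t6}.} It was observed in \cite{L}
that the statements in Problems 1.6 and 1.8 there are consistently false. Also,
\cite[Theorem 3.1]{L} gives perfect sets for which no {\it closed} null set $N$
works. That proof produces countably many sums with a unique representation.
We produce such a sum for every point of $A$. The resulting configuration is an
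analogue on the line of the Nikodym sets for curves in the plane (see
\cite{CC}). Theorem \ref{t6} contrasts with the theorem of Erd\H os, Kunen and
Mauldin \cite{EKM}, by which every nonempty perfect set $B$ satisfies $N+B=\R$
for some null set $N$.

\section{Proof of Theorems \ref{t1} and \ref{t2}}
We denote the cardinality of a finite set $F$ by $\#F$.

\begin{lemma}\label{l1}
Let $h$ be admissible, let $A,B$ be compact, and let $X\su A\oplus B$ be
nonempty and compact. For every $\eta>0$ there are $\de\in(0,\eta)$ and a
finite set $F\su A$ with the following properties: $\#F\cdot h(\de)<\eta$, and
for every $x\in X$ there is an $a\in F$ with $\dist(x-a,B)\le2\de$.
\end{lemma}

\begin{proof}
Put $\rho=\min_{x\in X}|A\cap(x-B)|/|A|>0$. Fix an integer $M\ge24/\rho$ and a
positive integer $d_0$ such that
\begin{equation}\label{d0}
2^{2/\rho}\exp(-2^d)/|A|\le\exp(-2^{d-1})\qquad(d\ge d_0).
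\end{equation}
Let $d_j$ be the least integer $d\ge d_0$ with $2^d>M2^jh(\de_j)/\eta$. Then
\begin{equation}\label{dj}
2^{d_j}\le2^{d_0}+(2M/\eta)\,2^jh(\de_j).
\end{equation}
As $h(\de_j)\to0$, it follows that $j-d_j\to\infty$.

Let $B_j=\{y\colon\dist(y,B)\le\de_j\}$ and $\ep_l=|B_{l-1}\se B_l|$. Then
$\sum_l\ep_l<\infty$. We claim that
\begin{equation}\label{quiet}
|B_{j-d_j}\se B_j|\le\exp(-2^{d_j})\qquad\text{for infinitely many }j.
\end{equation}
Otherwise, for all large $j$ we have
$$\exp(-2\cdot2^{d_j})\le\exp(-2^{d_j})\sum_{j-d_j<l\le j}\ep_l
\le\sum_{l\le j}\ep_l\exp(-2^{j-l}).$$
The right hand side is summable in $j$. By \eqref{dj}, this contradicts
\eqref{adm} with $C=4M/\eta$.

Take a large $j$ as in \eqref{quiet}, and put $d=d_j$, $i=j-d$ and $n=M2^i$.
Then $\de_j<\eta$ and $n\,h(\de_j)<\eta$. Since $i$ is also large, for $l=i,j$
there is a set $X_l\su X$ of at most $\exp(2^{l+1})$ points such that every
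point of $X$ is within $\de_l$ of $X_l$.

Choose $a_1,\ldots,a_n$ independently and uniformly from $A$, and consider two
events.
\begin{enumerate}[(a)]
\item For every $x'\in X_i$, at least $\rho n/2$ indices $k$ satisfy
$x'-a_k\in B$.
\item For every $x\in X_j$, fewer than $\rho n/2$ indices $k$ satisfy
$x-a_k\in B_i\se B_j$.
\end{enumerate}
We have $\rho n\ge24\cdot2^i$. By Chernoff's inequality, (a) fails with
probability at most
$$\exp(2^{i+1})\exp(-\rho n/8)\le\exp(-2^i).$$
Put $p=|B_i\se B_j|/|A|$. By \eqref{d0} and \eqref{quiet}, (b) fails with
probability at most
$$\exp(2^{j+1})\,2^np^{\rho n/2}\le\exp\left(2^{j+1}-2^{d-1}\rho n/2\right)
\le\exp(-4\cdot2^j).$$
So we can fix $a_1,\ldots,a_n$ satisfying both (a) and (b).

Let $x\in X_j$, and take $x'\in X_i$ with $|x-x'|\le\de_i$. By (a), we have
$x-a_k\in B_i$ for at least $\rho n/2$ indices. By (b), one of these has
$x-a_k\in B_j$. Every point of $X$ is within $\de_j$ of $X_j$, so
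$F=\{a_1,\ldots,a_n\}$ and $\de=\de_j$ have the required properties.
\end{proof}

\begin{lemma}\label{l2}
Let $h$ be admissible, let $A,B$ be compact, and let $X\su A\oplus B$ be
compact. Then there is a compact set $E\su A$ with $\HH^h(E)=0$ and
$X\su E+B$.
\end{lemma}

\begin{proof}
We may assume $X\ne\emptyset$. Put $m=\min_{x\in X}|A\cap(x-B)|>0$. By the
density theorem and Egorov's theorem, there are compact sets $A'\su A$,
$B'\su B$ and a number $r_0>0$ such that $|A\se A'|+|B\se B'|<m$, and
$$|[a-r,a+r]\se A|<r/10,\qquad|[b-r,b+r]\se B|<r/10$$
whenever $a\in A'$, $b\in B'$ and $0<r<r_0$. In particular,
$X\su A'\oplus B'$.

Let $0<\eta<r_0/3$, and apply Lemma \ref{l1} to $A',B',X$ and $\eta$. Put
$I_a=[a-\de/2,a+\de/2]$ and $A_1=A\cap\bigcup_{a\in F}I_a$. Given $x\in X$,
choose $a\in F$ and $b\in B'$ with $|x-a-b|\le2\de$. Then
$x-I_a\su[b-3\de,b+3\de]$, and hence
$$|I_a\cap A\cap(x-B)|\ge\de-\de/20-3\de/10>0.$$
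Thus $X\su A_1\oplus B$, and the argument can be repeated with $A_1$ in place
of $A$.

We obtain compact sets $A\supset A_1\supset A_2\supset\ldots$ with
$X\su A_k\oplus B$, where $A_k$ is covered by finitely many intervals $I$ of
length less than $1/k$ with $\sum h(|I|)<1/k$. Then $E=\bigcap_kA_k$ has
$\HH^h(E)=0$. For $x\in X$ the compact sets $A_k\cap(x-B)$ are nonempty and
decreasing, so $E$ meets $x-B$.
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}
Take increasing sequences of compact sets $A_k\su A$ and $B_k\su B$ that cover
$A$ and $B$ up to null sets. Then $A\oplus B=\bigcup_k(A_k\oplus B_k)$. Each
$A_k\oplus B_k$ is open, and so it is a countable union of compact sets. Apply
Lemma \ref{l2} to each of these, and take the union of the sets obtained. \qed

\medskip
The next lemma is a weak form of results in \cite{ABS}. We include its short
proof.

\begin{lemma}\label{l3}
If $q$ is large enough and $1\le k\le\log_2q$, then there is a set
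$S\su\Z/q\Z$ with $\#S\le2q^{1-1/(4k)}$ that contains a translate of every set
of at most $k$ elements.
\end{lemma}

\begin{proof}
Put each element in $S$ independently with probability $q^{-1/(4k)}$. Let
$1\le\#T\le k$. Since $\#(T-T)\le k^2$, a greedy choice gives at least $q/k^2$
pairwise disjoint translates of $T$. Each lies in $S$ with probability at least
$q^{-1/4}$. So the probability that some such $T$ has no translate in $S$ is at
most $q^k\exp(-q^{3/4}/k^2)$, which is less than $1/2$ for large $q$. By
Markov's inequality, the bound on $\#S$ fails with probability at most $1/2$.
\end{proof}

\subsection*{Proof of Theorem \ref{t1}}
Only (ii) remains to be proved. Put $\omega_j=2^jh(\de_j)$, and choose $C>0$
with $\sum_j\exp(-C\omega_j)<\infty$. Let
$$\gamma=\frac1{32C},\qquad k_j=\left\lfloor\frac\gamma{h(\de_j)}\right\rfloor,
\qquad q_j=\frac{\de_{j-2}}{\de_{j-1}}=2^{2^{j-2}}.$$
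Since $h(\de_j)\to0$ and $\omega_j\to\infty$, there is a $j_1$ such that Lemma
\ref{l3} applies to $q_j$ and $k_j$ for all $j\ge j_1$. Let $S_j\su\Z$ be the
$q_j$-periodic set that it provides. The density of $S_j$ is at most
$2q_j^{-1/(4k_j)}\le2\exp(-C\omega_j)$. Put
$$U_j=\de_{j-1}\cdot\big(S_j+(-1,4)\big),\qquad
B=\bigcap_{m\ge j_1}\bigcup_{j\ge m}U_j .$$
The set $U_j$ is open, has period $\de_{j-2}$, and satisfies
$|U_j\cap[0,1]|\le10\exp(-C\omega_j)$. Hence $B$ is a null $G_\de$ set, and it
is invariant under translation by dyadic rationals. So it is enough to find
one $x$ with $E+x\su B$ for a given set $E$ of $\sigma$-finite measure.

Say that an interval $I$ is of {\it class $j$} if $\de_j<|I|\le\de_{j-1}$. We
first construct a family $\mathcal I$ of intervals of classes $j\ge j_1$ such
that at most $k_j$ of them are of class $j$, and each point of $E$ lies in
members of $\mathcal I$ of arbitrarily large class.

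If $\HH^h(E')<\infty$, then $Y\mapsto\HH^h(E'\cap Y)$ is a finite Borel measure
without atoms. Therefore there are sets $E_1,E_2,\ldots$ with
$\HH^h(E_m)<\gamma/2$ such that each point of $E$ lies in infinitely many of
them. Choose inductively $j_1<j_2<\ldots$ and covers $\mathcal I_m$ of $E_m$ by
intervals of class at least $j_m$ with
$\sum_{I\in\mathcal I_m}h(|I|)<\gamma/2$. We take $j_m$ so large that the
intervals of class at least $j_m$ in $\mathcal I_1,\ldots,\mathcal I_{m-1}$ also
satisfy $\sum h(|I|)<\gamma/2$. Put $\mathcal I=\bigcup_m\mathcal I_m$. If
$j_m\le j<j_{m+1}$, then the members of $\mathcal I$ of class $j$ come from
$\mathcal I_1,\ldots,\mathcal I_m$, and satisfy $\sum h(|I|)<\gamma$. So their
number is at most $k_j$.

Next we choose nested closed intervals $J_j$ of length $\de_{j-1}$, starting
with an arbitrary $J_{j_1-1}$. Suppose that $J_{j-1}=[s,s+\de_{j-2}]$. For each
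$I\in\mathcal I$ of class $j$ there is an integer $n_I$ with
$I+s\su\de_{j-1}\cdot[n_I,n_I+2]$. By the choice of $S_j$, there is an integer
$0\le r<q_j$ such that $n_I+r\in S_j$ for all these $I$. Put
$J_j=s+\de_{j-1}\cdot[r,r+1]$. Then $J_j\su J_{j-1}$, and $I+J_j\su U_j$ for
every $I\in\mathcal I$ of class $j$. The common point $x$ of the intervals
$J_j$ satisfies $E+x\su B$. \qed

\section{Proof of Theorems \ref{t3} and \ref{t4}}
For compact $A,B$ we write $G=A\oplus B$, $Z_0=(A+B)\se G$ and $W=W(A,B)$. The
sets $Z_0$ and $W=A\cap(Z_0-B)$ are compact, and $Z_0\su W+B$.

\subsection*{Proof of Theorem \ref{t3}}
The bounded open set $G$ is the union of the compact sets
$$X_k=\{x\colon2^{-k}\le\dist(x,\R\se G)\le2^{-k+1}\}\qquad(k\ge k_0)$$
for some integer $k_0$. By Lemma \ref{l2}, there are compact sets $E_k\su A$
with $\HH^h(E_k)=0$ and $X_k\su E_k+B$. Replacing $E_k$ by $E_k\cap(X_k-B)$, we
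may assume $E_k\su X_k-B$. Put $N=W\cup\bigcup_kE_k$. Then $N+B=A+B$ and
$\HH^h(N\se W)=0$.

To see that $N$ is closed, suppose that $a_n\in E_{k_n}$, $k_n\to\infty$ and
$a_n\to a$. Choose $b_n\in B$ with $a_n+b_n\in X_{k_n}$. Along a subsequence,
$b_n\to b\in B$. Then $a+b\notin G$, so $a\in W$. \qed

\subsection*{Proof of Theorem \ref{t4}}
Note that $B^*\su B$, and that $Z+B^*$ is analytic, hence measurable. Replacing
$Z$ by $-Z$, we see that (iii) says that $(Z-B)\se(Z-B^*)$ is null for every
compact $Z$.

(iii)$\Rightarrow$(ii): By \eqref{dens}, $A^*$ is disjoint from $Z_0-B^*$. So
$W$ is covered by the null sets $A\se A^*$ and $(Z_0-B)\se(Z_0-B^*)$.

(ii)$\Rightarrow$(i): Apply Theorem \ref{t3} with $h(t)=t$.

(i)$\Rightarrow$(iii): Suppose that $Z$ is compact and $(Z-B)\se(Z-B^*)$
contains a compact set $K_0$ of positive measure. For $a\in K_0$ put
$$z(a)=\min\big(Z\cap(a+B)\big),\qquad S_a=K_0\cap(z(a)-B).$$
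The function $z$ is lower semicontinuous, so $\{(a,a')\colon a'\in S_a\}$ is a
Borel set. Each $S_a$ contains $a$, and it is null because it lies in
$z(a)-(B\se B^*)$. By Fubini's theorem, there is a set $L$ of full measure in
$K_0$ such that $\{a\colon a'\in S_a\}$ is null for every $a'\in L$.

Let $V_1,V_2,\ldots$ list the open intervals with rational endpoints, and put
$F_0=\emptyset$. We construct decreasing compact sets $K_n$ and increasing
finite sets $F_n\su K_n\cap L$ such that $|K_n|>|K_0|/2$, and
$K_n\cap S_a=\{a\}$ for all $a\in F_n$. If $|K_{n-1}\cap V_n|=0$, we change
nothing at step $n$. Otherwise choose $a\in K_{n-1}\cap V_n\cap L$ with
$S_a\cap F_{n-1}=\emptyset$. This is possible since $F_{n-1}\su L$. Put
$F_n=F_{n-1}\cup\{a\}$, and let $K_n$ be the union of $F_n$ and a compact
subset of $K_{n-1}\se S_a$ of measure greater than $|K_0|/2$.

Put $A=\bigcap_nK_n$ and $F=\bigcup_nF_n$. Then $|A|>0$, and
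$A\cap(z(a)-B)=\{a\}$ for every $a\in F$. So every $N\su A$ with $N+B=A+B$
contains $F$. But $F$ meets each $V_n$ with $|A\cap V_n|>0$, so the closure of
$F$ contains almost every point of $A$. Thus (i) fails.

Finally, suppose that $B$ satisfies the last condition of the theorem, and let
$D$ be the countable set $\{b\in B\colon\overline d(B,b)=0\}$. We verify (ii).
Let $a\in W\cap A^*$, and choose $b\in B$ with $a+b\in Z_0$. By \eqref{dens},
$b\in D$. If $a+b\in Z_0^*$, then $|A\cap(Z_0-y)|>0$ for $y=b$, and hence for
all $y$ near $b$. This gives the contradiction
$$0<\int_B|A\cap(Z_0-y)|\,dy=\int_{Z_0}|A\cap(x-B)|\,dx=0 .$$
So $W\cap A^*$ lies in the null set $(Z_0\se Z_0^*)-D$. \qed

\section{Two examples}
In the plane, the sum of the two coordinate axes is everything, while the sum
of an axis with itself is null. We use this at infinitely many scales. The
sequence of choices between the two axes will encode a parameter.

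Put $q_n=2^{n+10}$ and $c_n=q_n/4$ for $n\ge1$. Let $p_1,p_2,\ldots$ be positive
integers, to be specified later, and put $Q_0=1$, $Q_n=p_nq_n^2Q_{n-1}$. We
write $[m]=\{0,\ldots,m-1\}$. A sequence of {\it digits}
$(r_n,u_n,v_n)\in[p_n]\times[q_n]\times[q_n]$ represents the number
$$z=\sum_{n=1}^\infty\frac{r_nq_n^2+u_nq_n+v_n}{Q_n}\in[0,1].$$
We call $(u_n,v_n)$ the {\it $n$th pair} of $z$. Whenever we speak of digits or
pairs, the number comes with a specified representation. Numbers with the same
first $n$ digits differ by at most $1/Q_n$. Independent uniform digits give
Lebesgue measure on $[0,1]$.

Let $T_n=(\R/q_n\Z)^2$, with the maximum metric. We number its coordinates $0$
and $1$, and put $e_0=(1,0)$, $e_1=(0,1)$. Define $\alpha_n\colon\R\to T_n$ by
$\alpha_n(z)=(Q_nz/q_n,\,Q_nz)$. This is a continuous homomorphism vanishing on
$\Z$, and each of its coordinates is uniformly distributed as $z$ ranges over
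$[0,1]$. For $z$ as above, $Q_nz$ is congruent modulo $q_n^2$ to a point of
$u_nq_n+v_n+[0,1]$. Hence
\begin{equation}\label{pair}
\dist\big(\alpha_n(z),(u_n,v_n)\big)\le1 .
\end{equation}

Let $\Gamma_n$ be the set of those $k\in[q_n]$ whose distance modulo $q_n$ from
$\{0,c_n\}$ is at least $8$. It omits $30$ elements of $[q_n]$. Define the
compact set $H_n\su T_n$ by
$$H_n=\{we_i\colon w\in\R,\ i=0,1\}\cup
\{(c_n,c_n)+ke_i\colon k\in\Gamma_n,\ i=0,1\},$$
and put
$$\tilde A=\{z\in\R\colon\dist(\alpha_n(z),H_n)\ge3\text{ for all }n\},\qquad
A=\tilde A\cap[0,1].$$
Then $\tilde A$ is closed and has period $1$, and $A$ is a compact subset of
$(0,1)$. Every point of $H_n$ has a coordinate equal to $0$ or $c_n$, so
$|A|\ge1-\sum_n24/q_n>3/4$.

Call $z$ {\it blocked at level $n$} if $\dist(\alpha_n(z),H_n)\le2$. Such a $z$
is not in $\tilde A$. By \eqref{pair}, if the sum of the $n$th pairs of $x$ and
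$y$ belongs to $H_n$, then $x+y$ is blocked at level $n$.

Let $\mu$ and $\nu$ be the uniform product measures on
$$\Omega_0=\prod_n[q_n]\qquad\text{and}\qquad
\Omega_1=\prod_n\big([p_n]\times[q_n]\big).$$
Let $t\in\{0,1\}^\N$, $\xi=(\xi_n)\in\Omega_0$ and
$\eta=((r_n,s_n))\in\Omega_1$. We denote by $x(t,\xi)$ the number with digits
$(0,\xi_ne_{t_n})$, and by $y(t,\eta)$ the number with digits
$(r_n,s_ne_{1-t_n})$. These depend continuously on their arguments.

\begin{lemma}\label{l4}
\begin{enumerate}[{\rm (i)}]
\item If $t_n\ne t'_n$, then $x(t,\xi)+y(t',\eta)$ is blocked at level $n$.
\item Suppose that each $t_n$ is a function of $\xi_m$ and $\eta_m$, $m<n$.
Then the map $(\xi,\eta)\mapsto x(t,\xi)+y(t,\eta)$ carries $\mu\times\nu$ to
Lebesgue measure on $[0,1]$.
\item For any nonempty finite sets $\Sigma_n$ there is an injective map
$\tau\colon\prod_n\Sigma_n\to\{0,1\}^\N$ such that $\tau(\sigma)_n$ depends only
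on $\sigma_1,\ldots,\sigma_{n-1}$. In particular, $\tau$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both $n$th pairs are multiples of $e_{t_n}$. In (ii), the sum has
digits $(r_n,\xi_ne_{t_n}+s_ne_{1-t_n})$, and the $n$th of these is uniformly
distributed conditionally on all $\xi_m,\eta_m$ with $m<n$. For (iii), label
the elements of each $\Sigma_n$ by distinct binary words of the same positive
length. Let $\tau(\sigma)$ be $0$ followed by the labels of
$\sigma_1,\sigma_2,\ldots$.
\end{proof}

\subsection*{Proof of Theorem \ref{t6}}
Take $p_n=1$. Apply Lemma \ref{l4}(iii) to $\Omega=\Omega_0\times\Omega_1$,
regarded as the product of the sets $[q_n]\times[p_n]\times[q_n]$. For
$\omega=(\xi,\eta)\in\Omega$ put $x_\omega=x(\tau(\omega),\xi)$ and
$y_\omega=y(\tau(\omega),\eta)$. Let $B=\{-y_\omega\colon\omega\in\Omega\}$.

The set $B$ is compact. Changing $s_n$ by $q_n/2$ does not affect the first $n$
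terms of $\tau(\omega)$. It therefore preserves the first $n-1$ digits of
$y_\omega$, and moves its $n$th pair by $q_n/2$. By \eqref{pair}, $y_\omega$ is
moved by a nonzero amount, which is at most $1/Q_{n-1}$. So $B$ is perfect.

By Lemma \ref{l4}(ii), the compact set
$\{x_\omega+y_\omega\colon\omega\in\Omega\}$ has full measure in $[0,1]$, and so
it equals $[0,1]$. Given $a\in A$, choose $\omega$ with $a=x_\omega+y_\omega$.
Then $x_\omega\in a+B$. Suppose that $x_\omega=a'-y_{\omega'}$ with $a'\in A$.
Then $x_\omega+y_{\omega'}\in A$, so $\tau(\omega')=\tau(\omega)$ by Lemma
\ref{l4}(i). Hence $\omega'=\omega$ and $a'=a$.

Thus for each $a\in A$, some point of $a+B$ is missing from $(A\se\{a\})+B$.
This remains true when $A$ is replaced by its perfect kernel, which has the
same measure. \qed

\subsection*{Proof of Theorem \ref{t5}}
Choose $p_1,p_2,\ldots$ successively, so large that
\begin{equation}\label{pn}
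g(\ell)\ge n\,q_1\cdots q_n\,\ell\qquad(n\ge2,\ 0<\ell\le1/Q_{n-1}).
\end{equation}

{\it Construction of $B$.} Let $V_1,V_2,\ldots$ list the open intervals with
rational endpoints. For $\kappa\in\{0,1\}^\N$ put
$K_\kappa=A\se\bigcup\{V_n\colon\kappa_n=1\}$. Every compact subset of $A$ has
this form, and the set $\{(\kappa,a)\colon a\in K_\kappa\}$ is closed.

Apply Lemma \ref{l4}(iii) with $\Sigma_n=[q_n]\times\{0,1\}$. For
$\theta=(\xi,\kappa)\in\Omega_0\times\{0,1\}^\N$ put
$$t^\theta=\tau(\theta),\qquad x_\theta=x(t^\theta,\xi),\qquad
M_\theta=\{\eta\in\Omega_1\colon x_\theta+y(t^\theta,\eta)\in K_\kappa\}.$$
The set $\{(\theta,\eta)\colon\eta\in M_\theta\}$ is closed, so
$\theta\mapsto\nu(M_\theta)$ is upper semicontinuous. Therefore
$$\Theta=\{\theta=(\xi,\kappa)\colon\nu(M_\theta)\ge1/2,\text{ and }
\xi_n\in\Gamma_n\text{ for all }n\}$$
is compact. We claim that
\begin{equation}\label{slice}
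\text{if }|K_\kappa|\ge3/4,\text{ then }(\xi,\kappa)\in\Theta
\text{ for some }\xi.
\end{equation}
Indeed, otherwise Lemma \ref{l4}(ii) would give
$$|K_\kappa|=\int\nu(M_{(\xi,\kappa)})\,d\mu(\xi)
\le\frac12+\sum_n\frac{30}{q_n}<\frac34 .$$
In particular, $\Theta\ne\emptyset$.

Put $F_0=\{y(t^\theta,\eta)\colon\theta\in\Theta,\ \eta\in M_\theta\}$. For
$n\ge1$ let $F_n$ be the set of those $y\in[0,1]$ for which
\begin{enumerate}[$\bullet$]
\item $\dist(y,F_0)\le1/Q_{n-1}$, and
\item for every $\theta\in\Theta$, the number $x_\theta+y$ is blocked at some
level $m\le n$.
\end{enumerate}
Each $F_n$ is compact. By the first condition, so is $F=\bigcup_{n\ge0}F_n$.
We define the open set $B=\R\se(F+\Z)$.

{\it Translating the null subsets.} Let $N\su A$ be null. By \eqref{slice},
there is a $\theta=(\xi,\kappa)\in\Theta$ with $K_\kappa\su A\se N$. Let
$y\in F$. If $y\in F_n$ for some $n\ge1$, then $x_\theta+y\notin\tilde A$. By
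Lemma \ref{l4}(i), the same is true if $y=y(t^{\theta'},\eta)$ with
$\theta'\ne\theta$. In the remaining case $x_\theta+y\in K_\kappa$. Since
$\tilde A$ is periodic and $A\su(0,1)$, it follows that
$(x_\theta+F+\Z)\cap A\su K_\kappa$. Hence $N-x_\theta\su B$.

{\it The size of the exceptional sets.} Fix $z\in\R$, and put
$$E=\{y\in F\colon z+y\in\tilde A\}.$$
The set $z+E$ is covered by finitely many integer translates of
$\{a\in A\colon a-z\notin B\}$. So it is enough to prove $\HH^g(E)=\infty$.

Call $w\in[q_n]^2$ {\it good} (at level $n$) if
$\dist(\alpha_n(z)+w,H_n)\ge4$. By \eqref{pair}, if all pairs of $y$ are good,
then $z+y\in\tilde A$. Call $i\in\{0,1\}$ {\it free} at level $n$ if the $i$th
coordinate of $\alpha_n(z)$ has distance at least $4$ from $\{0,c_n\}$. We need
three facts.
\begin{enumerate}[(a)]
\item The proportion of good pairs in $[q_n]^2$ is at least $1-32/q_n$.
\item If $i$ is free, then $se_{1-i}$ is good for all but at most $16$ values
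$s\in[q_n]$.
\item If neither $0$ nor $1$ is free, then $(c_n,c_n)$ is good.
\end{enumerate}
Facts (a) and (b) hold because $w$ is good as soon as both coordinates of
$\alpha_n(z)+w$ have distance at least $4$ from $\{0,c_n\}$. In case (c), the
point $\alpha_n(z)+(c_n,c_n)$ is within $4$ of $\{c_n,2c_n\}^2$. By the
definition of $\Gamma_n$, this set has distance at least $8$ from $H_n$.

Let $\Theta_0=\Theta$, and let $\Theta_n$ be the set of those $\theta\in\Theta$
for which $t^\theta_m$ is free at level $m$ for every $m\le n$. These sets are
compact and decreasing. We distinguish two cases.

{\it Case 1: every $\Theta_n$ is nonempty.} Take $\theta\in\bigcap_n\Theta_n$,
and let $M'$ be the set of those $\eta\in M_\theta$ for which all pairs of
$y(t^\theta,\eta)$ are good. By (b), $\nu(M')\ge1/2-\sum_n16/q_n>1/4$. For
$\eta\in M'$ we have $y(t^\theta,\eta)\in E$.

Let $I$ be an interval with $1/Q_n<|I|\le1/Q_{n-1}$, where $n\ge2$. It meets at
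most $3|I|Q_n$ of the intervals $[k/Q_n,(k+1)/Q_n]$. The first $n$ digits of
$y(t^\theta,\eta)$ specify one of these intervals, and each is specified with
$\nu$-probability at most $q_1\cdots q_n/Q_n$. By \eqref{pn},
$$\nu(\{\eta\colon y(t^\theta,\eta)\in I\})\le3q_1\cdots q_n|I|\le3g(|I|)/n .$$
Thus every cover of $E$ by intervals of length at most $1/Q_{n-1}$ satisfies
$\sum g(|I|)\ge n/12$. Hence $\HH^g(E)=\infty$.

{\it Case 2: $\Theta_{n-1}\ne\emptyset$ and $\Theta_n=\emptyset$ for some
$n\ge1$.} Take $\theta\in\Theta_{n-1}$. By (b), as above, there is an
$\eta\in M_\theta$ such that the first $n-1$ pairs of $y_0=y(t^\theta,\eta)$ are
good. If some $i$ is free at level $n$, let $w$ be a good pair of the form
$se_{1-i}$. Otherwise let $w=(c_n,c_n)$, which is good by (c).

Let $Y$ be the set of numbers whose first $n-1$ digits are those of $y_0$, whose
$n$th pair is $w$, and whose later pairs are all good. By (a), $|Y|>0$, and
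hence $\HH^g(Y)=\infty$. Since $z+Y\su\tilde A$, it remains to show that
$Y\su F_n$.

Let $y\in Y$. Clearly $|y-y_0|\le1/Q_{n-1}$. Let
$\theta'=(\xi',\kappa')\in\Theta$. If $t^{\theta'}_m\ne t^\theta_m$ for some
$m<n$, then the $m$th pairs of $x_{\theta'}$ and $y$ lie on the same axis, so
$x_{\theta'}+y$ is blocked at level $m$. Otherwise $\theta'\in\Theta_{n-1}$. As
$\Theta_n$ is empty, $i'=t^{\theta'}_n$ is not free at level $n$. If
$w=se_{1-i}$ with $i$ free, then $i'=1-i$, and the sum of the $n$th pairs of
$x_{\theta'}$ and $y$ is a multiple of $e_{i'}$. If $w=(c_n,c_n)$, then this sum
is $(c_n,c_n)+\xi'_ne_{i'}$ with $\xi'_n\in\Gamma_n$. In both cases it belongs
to $H_n$, so $x_{\theta'}+y$ is blocked at level $n$. Thus $y\in F_n$, and the
proof is complete. \qed

\end{document}
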